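\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\I}{\mathcal I}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Three-Term Risk Formula for the Lasso with Totally Positive Designs and for Trend Filtering on Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the prediction risk of the Lasso when all minors of the Gram matrix are nonnegative. Such totally positive designs include trend filtering of every order at arbitrary design points, Gaussian deconvolution and Laplace inversion, and they can be arbitrarily ill-conditioned. We prove that, for every such design and every signal, the optimally tuned risk equals, up to logarithmic factors, the smallest sum of three terms: the squared bias of the noiseless Lasso, the risk under pure noise, and the risk of ideal subset selection. The constants are universal, and no eigenvalue, separation or sparsity condition is used. For general designs the formula can fail by a polynomial factor. We also determine the low-noise risk of the constrained Lasso up to one logarithm, which replaces the minimum length condition of trend filtering by a two-sided criterion. Finally, we prove the same three-term formula for graph trend filtering with powers of the Laplacian on periodic grids of every dimension.
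\end{abstract}

\noindent\emph{Keywords:} dual certificate, noise barrier, oracle inequality, statistical dimension, total positivity, trend filtering.

\section{Introduction}

Suppose that we observe
\begin{equation}\label{model}
Y=\theta^*+\xi,\qquad \xi\sim N_n(0,\sigma^2I),
\end{equation}
and wish to estimate $\theta^*\in\R^n$ using the columns $X_1,\dots,X_p$ of a fixed nonzero matrix $X$. The Lasso \cite{Tib96} has a constrained and a penalized form, with fitted values $\hat\theta_V=X\hat\beta_V$ and $\hat\theta_\lambda=X\hat\beta_\lambda$, where
\[
\hat\beta_V\in\mathop{\rm argmin}_{\|b\|_1\le V}\|Y-Xb\|^2,\qquad
\hat\beta_\lambda\in\mathop{\rm argmin}_{b\in\R^p}\Big\{\tfrac12\|Y-Xb\|^2+\lambda\|b\|_1\Big\}.
\]
We measure accuracy by the unnormalized risk $R(\hat\theta,\theta^*):=\E\|\hat\theta-\theta^*\|^2$.

Trend filtering \cite{SDN,KKBG,Tib14} is the case in which the columns are discrete truncated powers of degree $r-1$. Guntuboyina, Lieu, Chatterjee and Sen \cite{GLCS} proved that the ideally tuned constrained estimator has risk $O(\sigma^2(k+1)\log\frac{en}{k+1})$ at a spline with $k$ knots, provided knots of opposite sign are far apart and no knot is near the boundary. They pointed out that this does not follow from the standard theory of the Lasso, because the design violates the restricted eigenvalue condition. Their proof instead uses explicit properties of finite differences. It leaves open which property of the design is responsible for the fast rate, and what the risk is when their minimum length condition fails.

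For general designs there is a gap between necessary and sufficient conditions. Bellec \cite{Bellec} asked what should replace bias and variance for the Lasso, and proved two lower bounds, the \emph{noise barrier} and the \emph{large signal bias}. The latter is governed by a dual certificate for the noiseless problem. The upper bounds in \cite{DHL,vdG,OvdG} need more: a certificate that stays below one in absolute value by a margin large enough to absorb the noise. Such certificates are constructed by hand for each design. Van de Geer \cite{vdG} compared the Lasso with its noiseless version, and asked what happens for signals that are neither strong nor sparse. Instance-specific rates have recently been studied by other methods in \cite{LS,Shang}.

There are three evident sources of error. Let $\theta_\lambda$ be the penalized Lasso computed from the noiseless data $Y=\theta^*$, and let $\V_S$ be the span of the columns indexed by $S$. Define
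\begin{equation}\label{three}
B(\lambda):=\|\theta_\lambda-\theta^*\|^2,\quad
N(\lambda):=R(\hat\theta_\lambda,0),\quad
\I:=\min_S\big\{\dist^2(\theta^*,\V_S)+\sigma^2(|S|+1)\big\}.
\end{equation}
The first does not involve the noise, and the second does not involve the signal. The third is the ideal risk of Donoho and Johnstone \cite{DJ} and does not involve the penalty. This paper addresses the following question: do these three terms account for the whole risk?

In general they do not (Remark \ref{fail}). Our main result, Theorem \ref{law}, says that they do whenever all minors of $X^TX$ are nonnegative. With $\Phi(\lambda):=B(\lambda)+N(\lambda)+\I$, it gives, for every $\theta^*\in\R^n$,
\begin{equation}\label{introlaw}
\frac{c}{\log(ep)}\inf_{\lambda>0}\Phi(\lambda)-\sigma^2\ \le\ \inf_{\lambda>0}R(\hat\theta_\lambda,\theta^*)\ \le\ CL\inf_{\lambda>0}\Phi(\lambda).
\end{equation}
Here $c$ and $C$ are universal. The factor $L$ is of order $\log(ep)$ if either the size of the coefficients relative to the noise or the condition number is polynomial in $p$. Theorem \ref{con} is a counterpart for the constrained estimator, and Theorem \ref{grid} is a multivariate version.

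The implication is that, for these designs, no margin is needed in the dual certificate. A fast rate can be proved, or ruled out, by examining the signal and the noise separately. In particular, total positivity alone explains the adaptivity of trend filtering.

Section \ref{main} states the results, Section \ref{ideas} outlines the arguments, and Section \ref{disc} discusses their scope. All proofs are in the appendices.

\section{Main Results}\label{main}

The letters $c,C$ denote positive universal constants that may change from line to line, and subscripts indicate dependence on parameters. We fix $C_0:=120$. Following \cite{Karlin}, a matrix is \emph{totally positive} if all its minors are nonnegative. We call $X$ a \emph{totally positive design} if $X^TX$ is totally positive.

By the Cauchy--Binet formula, this holds if $X_{ij}=\mathsf K(x_i,t_j)$ for a totally positive kernel $\mathsf K$ and any increasing points $x_i$, $t_j$. Examples are the Gaussian kernel, all other P\'olya frequency kernels, and $e^{xt}$ \cite{Karlin}. The class is closed under positive rescaling of the columns, so weighted penalties are covered. We allow $p>n$.

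The dual ball is $K:=\{z\in\R^n:\|X^Tz\|_\infty\le1\}$. A \emph{certificate} for $\beta$ is a vector $u\in K$ with $\ip{u}{X\beta}=\|\beta\|_1$. One exists exactly when $\beta$ has the smallest $\ell^1$ norm among the representations of $X\beta$. Let
\begin{align*}
\kappa(\beta)&:=\min\{\|u\|^2: u\text{ is a certificate for }\beta\},\\
m(\tau)&:=\min\{|T|:\dist(X_j,\V_T)\le\tau\text{ for all }j\}.
\end{align*}
Up to normalization, $\kappa$ is the noiseless effective sparsity of \cite{OvdG} and the square of the large signal bias of \cite{Bellec}. The distances defining $m(\tau)$ were used in \cite{DHL}. Finally, with $M:=\max_j\|X_j\|$ and $s_0^2$ the smallest eigenvalue of $X^TX$, let
\[
L(\beta):=\log(ep)+\log\Big(1+M\min\Big\{\frac{\|\beta\|_1}{\sigma},\frac1{s_0}\Big\}\Big),\qquad 1/0:=\infty .
\]

\subsection{Results for the Constrained Estimator}

For $\beta\neq0$ having a certificate, put
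\[
\Delta(\beta):=\dim\V_{\operatorname{supp}\beta}+\inf_{\tau>0}\big\{m(\tau)+\tau^2\kappa(\beta)\big\}.
\]

\begin{theorem}\label{con}
Let $\beta\ne0$ have a certificate and let $V=\|\beta\|_1$.
\begin{enumerate}
\item[(i)] If the design is totally positive, then for every $\theta^*\in\R^n$,
\[
R(\hat\theta_V,\theta^*)^{1/2}\le\|\theta^*-X\beta\|+C\sigma\sqrt{L(\beta)\Delta(\beta)}.
\]
\item[(ii)] For every design, $\delta(\beta):=\lim_{\sigma\downarrow0}\sigma^{-2}R(\hat\theta_V,X\beta)$ satisfies $\Delta(\beta)\le C(\delta(\beta)+1)$.
\end{enumerate}
\end{theorem}

The limit $\delta(\beta)$ is the statistical dimension of the tangent cone of the constraint set. For a totally positive design with independent columns, the theorem determines $\delta(\beta)+1$ within a factor $C\log(epM/s_0)$. To this accuracy it depends on $\beta$ only through the sparsity and the single number $\kappa(\beta)$.

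\subsection{Results for the Penalized Estimator}

Let $\theta^*\in\R^n$ be arbitrary. Let $\beta^*$ be any minimizer of $\|\theta^*-Xb\|$, and put $L:=L(\beta^*)$. The following is our main result.

\begin{theorem}\label{law}
Let $\lambda>0$.
\begin{enumerate}
\item[(i)] For every design,
\[
B(\lambda)+N(\lambda)+\I\le C\big\{\log(ep)\,R(\hat\theta_\lambda,\theta^*)+\sigma^2\big\}.
\]
\item[(ii)] For every totally positive design,
\[
R(\hat\theta_\lambda,\theta^*)\le C\Big\{B(\lambda)+L\,N\Big(\frac{\lambda}{4C_0\sqrt L}\Big)+L\,\I\Big\}.
\]
In particular, the risk at tuning parameter $4C_0\sqrt L\,\lambda$ is at most $CL\Phi(\lambda)$, and \eqref{introlaw} holds.
\end{enumerate}
\end{theorem}

Part (ii) follows from a comparison of the estimator with its noiseless version.

\begin{theorem}\label{near}
Let the design be totally positive, let $\tau>0$ and let $\lambda\ge C_0\sigma\tau\sqrt{\log(ep)}$. Then
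\[
\E\|\hat\theta_\lambda-\theta_\lambda\|^2\le C\big(\Gamma+\sqrt{\Gamma B(\lambda)}\big),\qquad
\Gamma:=L\Big\{\I+\sigma^2m(\tau)+\frac{\sigma^2\tau^2}{\lambda^2}B(\lambda)\Big\}.
\]
\end{theorem}

For example, if the columns have norm at most one, then $m(1)=0$. For every $\lambda\ge C_0\sigma\sqrt L$ we obtain
\[
R(\hat\theta_\lambda,\theta^*)\le C\{B(\lambda)+L\,\I\}.
\]
Thus the Lasso loses only its noiseless bias and a logarithm relative to ideal subset selection. Theorem \ref{near} also shows that the risk is $(1+o(1))B(\lambda)$ whenever $\Gamma=o(B(\lambda))$.

\begin{remark}[Comparison to existing results]
For fixed designs, the comparison of $\hat\theta_\lambda$ with $\theta_\lambda$ in \cite{vdG} assumes that $|\ip{X_j}{u}|$ is below one by a noise-dependent margin for all $j$ outside a small set, where $u$ is the noiseless certificate. This already fails for total variation denoising of a monotone step function, where $\ip{X_j}{u}=1$ for all $j$ between two large jumps. The oracle inequalities of \cite{DHL,OvdG} build the same margin into a weighted compatibility constant. Theorems \ref{con}--\ref{near} allow $|\ip{X_j}{u}|=1$ on any set of columns. In Theorem \ref{law}(i), the bound on $N(\lambda)$ is due to Bellec \cite{Bellec}. The bound on $B(\lambda)$ loses a logarithm relative to the lower bounds of \cite{Bellec,vdG}, but needs no condition on the signal strength.
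\end{remark}

\begin{remark}[An assumption on the design is needed]\label{fail}
The following is a version of the example in \cite[Section 4]{DHL}. Take the columns $e_1\pm e_j$, $2\le j\le n$, and $\theta^*=4n\sigma e_1$. Then $K=\{z:|z_1|+\max_{j\ge2}|z_j|\le1\}$, $B(\lambda)=\min(\lambda,4n\sigma)^2$ and $\I\le3\sigma^2$. Choosing $\lambda=C\sigma\sqrt{\log n}$ gives $\inf\Phi=O(\sigma^2\log n)$, and one can take $L=O(\log n)$.

Nevertheless, for large $n$ the risk is at least $cn\sigma^2$ for every $\lambda$. For $\lambda>n\sigma$ this follows from Theorem \ref{law}(i). For $\lambda\le n\sigma$, consider the event $\|\xi\|_1\le3n\sigma$, which has probability at least $2/3$. On it the projection of $Y$ onto $\lambda K$ is the vertex $\lambda e_1$, so $\hat\theta_\lambda-\theta^*=\xi-\lambda e_1$.
\end{remark}

\subsection{Results for Univariate Trend Filtering}

Let $D$ be an $(n-r)\times n$ product of $r$ first-difference matrices and any positive diagonal matrices. This includes the trend filtering operator of order $r$ for arbitrary design points. Constraining or penalizing $\|D\theta\|_1$ amounts to least squares on $\ker D$, which adds $r\sigma^2$ to the risk, together with a Lasso on $(\ker D)^\perp$ with design $X=D^T(DD^T)^{-1}$ and coefficients $\beta=D\theta$.

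\begin{lemma}\label{tfp}
The design $X=D^T(DD^T)^{-1}$ is totally positive.
\end{lemma}

Hence the preceding theorems apply, with constants that depend neither on $r$ nor on the design points. We make them explicit for the ordinary $r^{th}$ difference matrix $D$, with $n\ge2r$.

Let $j_1<\dots<j_k$ be the support of $D\theta^*$ and $\epsilon_1,\dots,\epsilon_k$ the corresponding signs. Put $j_0=0$, $j_{k+1}=n-r+1$, $\epsilon_0=\epsilon_{k+1}=0$ and $n_i=j_{i+1}-j_i$. Then
\[
\kappa:=\kappa(D\theta^*)=\min\big\{\|D^T\eta\|^2:\|\eta\|_\infty\le1,\ \eta_{j_i}=\epsilon_i\text{ for }1\le i\le k\big\}.
\]

\begin{corollary}\label{tf}
Let $k\ge1$, $V=\|D\theta^*\|_1$ and $\Upsilon:=k+1+n^{1-1/(2r)}\kappa^{1/(2r)}$.
\begin{enumerate}
\item[(i)] Both $R(\hat\theta_V,\theta^*)$ and $\inf_\lambda R(\hat\theta_\lambda,\theta^*)$ are at most $C_r\sigma^2\Upsilon\log(en)$. Conversely, $\lim_{\sigma\downarrow0}\sigma^{-2}R(\hat\theta_V,\theta^*)\ge c_r\Upsilon$.
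\item[(ii)] We have $\kappa\le C_r\sum_{i:\epsilon_i\ne\epsilon_{i+1}}n_i^{1-2r}$.
\item[(iii)] Let $\Phi$ be computed from the projection of $\theta^*$ onto $(\ker D)^\perp$. For every $\lambda>0$,
\[
c\,\Phi(\lambda)/\log(en)\le R(\hat\theta_\lambda,\theta^*)\le C_r\log^2(en)\,\Phi(\lambda).
\]
\end{enumerate}
\end{corollary}

\begin{remark}[On the minimum length condition]
The condition of \cite{GLCS} is that $n_i$ be at least of order $n/(k+1)$ whenever $\epsilon_i\neq\epsilon_{i+1}$. By (ii), it implies that $\Upsilon$ is of order $k+1$. By (i), the weaker condition $\kappa\lesssim(k+1)^{2r}n^{1-2r}$ is, up to logarithms, necessary and sufficient for the constrained estimator to attain the parametric rate at all noise levels.

For instance, take $r=2$ and a step function, one of the examples in \cite{GLCS}. Then $\kappa\asymp1$, and the low-noise risk is $\sigma^2n^{3/4}$ up to a logarithm, whereas \cite[Theorem 2.2]{GLCS} gives nothing below $\sigma^2n$ in this limit. Under the minimum length condition, their logarithm $\log\frac{en}{k+1}$ for the constrained estimator is slightly better than ours. For the penalized estimator, part (i) is free of their term $(k+1)^{2r}$. That term was removed in \cite{OvdG} for $r\le4$, with a second logarithm.
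\end{remark}

\subsection{Results for Trend Filtering on Grids}

Let $\mathcal L$ be the graph Laplacian of the periodic grid $(\mathbb Z/\ell\mathbb Z)^d$, where $\ell\ge3$ and $n=\ell^d$. For even $r\ge2$, put $H:=\mathcal L^{r/2}$. Graph trend filtering \cite{WSST} is the minimizer $\hat\theta_\lambda$ of $\frac12\|Y-\theta\|^2+\lambda\|H\theta\|_1$. Define $B$, $N$ and $\I$ by \eqref{three}, with $\V_S:=\{\theta:\operatorname{supp}(H\theta)\subseteq S\}$.

\begin{theorem}\label{grid}
Theorem \ref{law}(i) holds for this estimator, with $p=n$. Moreover, for every $\theta^*$ and every $\lambda>0$,
\[
R(\hat\theta_\lambda,\theta^*)\le C_{d,r}\Big\{B(\lambda)+N\Big(\frac{\lambda}{C_{d,r}\log^{3/2}n}\Big)+\I\log^3n\Big\}.
\]
Suppose further that $H\theta^*$ has $k\ge1$ nonzero entries. If $r>d/2$, assume that entries of opposite sign are at distance at least $b(n/k)^{1/d}$ for some $b>0$. Then $\inf_\lambda R(\hat\theta_\lambda,\theta^*)\le C_{d,r,b}\,\sigma^2k\log^3n$.
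\end{theorem}

Thus \eqref{introlaw} holds in every dimension, with $C_{d,r}\log^3n$ in place of $CL$. The bounds for this estimator in \cite{WSST,SWHT} are in terms of $\|H\theta^*\|_1$. The last assertion gives a near-parametric rate under strong sparsity.

\section{Proof Ideas}\label{ideas}

Let $u$ be a noiseless certificate. By duality it suffices to find a point of $\lambda K$ that is close to $\lambda u+\xi$ and has a small duality gap (Lemma \ref{dual}). The noise violates about half of the constraints that are tight at $u$, and there may be $p$ of them. We repair them all at a cost that is logarithmic in $p$ for each knot and each sign change.

The basic operation is a \emph{pivot}: project out one column and reverse the signs of the columns to its left. It preserves total positivity. After one pivot per sign change of $X^Tu$, all the nearly tight constraints point in positively correlated directions, so repairing one never damages another. This is a quantitative form of the classical use of prescribed zeros in Chebyshev systems \cite{KS}, which also underlies the noiseless recovery of positive measures \cite{SRR}.

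The residual columns split into consecutive \emph{cells} of highly correlated vectors, and each cell can be repaired at cost $O(\sigma^2)$. Two estimates then control the total. First, each pivot creates only logarithmically many relevant cells, because the loss of correlation telescopes (Lemma \ref{count}). Second, a certificate of small norm cannot oscillate much, because the inverse of a totally positive matrix has alternating signs (Lemma \ref{osc}). A maximal volume argument, in the spirit of \cite{GE}, bounds $m(\tau)$ by the pure-noise risk.

On grids we shrink the certificate by a smooth multiscale factor that equals one on the knots. This creates exactly the room that the noise needs.

\section{Discussion}\label{disc}

\subsection{Logarithms and tuning}
One logarithm in the upper bounds is unavoidable, by \cite[Lemma 2.4]{GLCS}. We do not claim that our logarithmic factors are optimal. For a general totally positive design, Theorem \ref{law}(ii) evaluates $N$ at a tuning parameter smaller by a factor of order $\sqrt L$. The two bounds therefore match after optimizing $\lambda$. They also match at each $\lambda$ in Corollary \ref{tf}(iii), and at each $\lambda\ge C_0\sigma\sqrt L$ for normalized columns. Data-driven tuning is not treated here.

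\subsection{Connection to compressed sensing}
The statistical dimension $\delta(\beta)$ locates the phase transition for recovering $X\beta$ from Gaussian measurements by $\ell^1$ minimization \cite{ALMT,MBKW}. Theorem \ref{con} thus gives the sample complexity, up to one logarithm, for all totally positive dictionaries with independent columns. For $r=1$ and $\kappa\asymp k$, Corollary \ref{tf} recovers the order $\sqrt{kn}$ found by Cai and Xu \cite{CX}.

\appendix

\section{Preliminaries}

We use the following known facts. Throughout, $P_T$ is the orthogonal projection onto $\V_T$.

\begin{enumerate}
\item[(F1)] If $F$ is $1$-Lipschitz, then $\operatorname{Var}F(\xi)\le\sigma^2$. Hence, if $F\ge0$ and $F(\xi)\le a$ with probability at least $1/2$, then $\E F(\xi)^2\le2a^2+3\sigma^2$.
\item[(F2)] For the penalized estimators above, $\E\ip{\xi}{\hat\theta_\lambda}=\sigma^2\E\dim\V_{\hat S}$, where $\hat S$ is the support of $\hat\beta_\lambda$ or of $H\hat\theta_\lambda$ \cite{TT}.
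\item[(F3)] The limit $\delta(\beta)$ equals $\E\dist^2(\xi/\sigma,\mathcal N)$, where $\mathcal N$ is the normal cone of the constraint set at $X\beta$ \cite{OH}. It is at least the dimension of any subspace of the tangent cone.
\item[(F4)] Nonnegative bidiagonal matrices, and products of totally positive matrices, are totally positive. If $G$ is totally positive and invertible, then $((-1)^{i+j}(G^{-1})_{ij})$ is totally positive \cite[Chapter 1]{Pinkus}.
\end{enumerate}

Let $f$ be the support function of $K$, so that $f(\theta)=\min\{\|b\|_1:Xb=\theta\}$. On the grid we take $K=\{H\zeta:\|\zeta\|_\infty\le1\}$, so that $f(\theta)=\|H\theta\|_1$. In both cases $Y-\hat\theta_\lambda$ is the projection of $Y$ onto $\lambda K$, and $\hat\theta_V$ is the projection of $Y$ onto $\{f\le V\}$. The fitted values and the residuals are $1$-Lipschitz in $Y$. Also $N(\lambda)=\E\dist^2(\xi,\lambda K)$, and
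\begin{equation}\label{ul}
u_\lambda:=(\theta^*-\theta_\lambda)/\lambda\in K,\qquad \ip{u_\lambda}{\theta_\lambda}=f(\theta_\lambda).
\end{equation}

The next lemma is the subdifferential bound of \cite{OH}, with a duality gap allowed.

\begin{lemma}\label{dual}
Let $f(\theta)<\infty$, $z\in\lambda K$ and $\gamma:=\lambda f(\theta)-\ip z\theta$. Let $\hat\theta$ be either $\hat\theta_\lambda$, or $\hat\theta_V$ with $V=f(\theta)$. Then, for every $Y$,
\[
\|\hat\theta-\theta\|^2\le\|Y-\theta-z\|^2+2\gamma.
\]
\end{lemma}

\begin{proof}
Put $h=\hat\theta-\theta$. In both cases the optimality condition gives
\[
\ip{Y-\hat\theta}{h}\ge\lambda f(\hat\theta)-\lambda f(\theta)\ge\ip zh-\gamma .
\]
Hence $\|h\|^2\le\ip{Y-\theta-z}{h}+\gamma\le\frac12\|Y-\theta-z\|^2+\frac12\|h\|^2+\gamma$.
\end{proof}

Apply the lemma with $Y=\theta^*$. Taking $(\theta,z)=(\theta_\lambda,a\lambda u_\lambda)$ at level $a\lambda$, and then $(\theta,z)=(\theta^*,\lambda u)$ at level $\lambda$, gives
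\begin{equation}\label{bias}
B(a\lambda)\le a^2B(\lambda)\ \text{ for }a\ge1,\qquad
B(\lambda)\le\lambda^2\|u\|^2\ \text{ if }u\in K,\ \ip u{\theta^*}=f(\theta^*).
\end{equation}

\section{Proofs of the Main Results}

We rely on the following two results, which are proved in Appendix \ref{key}.

\begin{proposition}\label{repair}
Let the design be totally positive, let $u$ be a certificate for $\beta$, and put $\theta=X\beta$. Suppose that every column is within $\tau>0$ of $\V_{T_0}$, and let $\lambda\ge C_0\sigma\tau\sqrt{\log(ep)}$. Put $Q:=L(\beta)(1+|T_0|+\tau^2\|u\|^2)$. With probability at least $1/2$ there is $z\in\lambda K$ such that
\[
\|\lambda u+\xi-z\|^2\le C\sigma^2Q,\qquad
\lambda\|\beta\|_1-\ip z\theta\le\sigma^2+C\sigma\sqrt Q\,\dist(\theta,\V_{T_0}).
\]
\end{proposition}

\begin{lemma}\label{vol}
For every design and every $\lambda>0$, $\sigma^2m(4\lambda/\sigma)\le8N(\lambda)$.
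\end{lemma}

\subsection{Proof of Theorem \ref{con}}

Write $\theta=X\beta$, $\kappa=\kappa(\beta)$ and $k=\dim\V_{\operatorname{supp}\beta}\ge1$. Let $u$ be the certificate of smallest norm. It lies in the column space of $X$, and $\kappa>0$.

(i) The residual is $1$-Lipschitz in $Y$, so
\[
\|\hat\theta_V(\theta^*+\xi)-\theta^*\|\le\|\theta^*-\theta\|+\|\hat\theta_V(\theta+\xi)-\theta\|.
\]
We may thus assume that $\theta^*=\theta$. Fix $\tau$. Let $T_0$ be the union of a set attaining $m(\tau)$ and $k$ indices spanning $\V_{\operatorname{supp}\beta}$, and take $\lambda=C_0\sigma\tau\sqrt{\log(ep)}$. By Proposition \ref{repair} and Lemma \ref{dual}, with probability at least $1/2$,
\[
\|\hat\theta_V-\theta\|^2\le\|\xi-z\|^2+2\sigma^2\le C\sigma^2Q+2\lambda^2\kappa\le C\sigma^2L(\beta)\{k+m(\tau)+\tau^2\kappa\}.
\]
Apply (F1) and optimize over $\tau$.

(ii) Take $\sigma=1$. The tangent cone contains all $Xv$ with $\operatorname{supp}v\subseteq\operatorname{supp}\beta$ and $\sum_j\sgn(\beta_j)v_j=0$. Hence $\delta(\beta)\ge k-1$.

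The function $N$ is continuous and nonincreasing, and $N(0+)=\operatorname{rank}X>0$. So there is $\mu_0>0$ with $\mu_0^2\kappa=N(\mu_0)=:a^2$. Let $z$ lie in the normal cone and put $\mu=\|X^Tz\|_\infty$, so that $\ip z\theta=\mu V$.

If $\mu\le\mu_0$, then $\|\xi-z\|\ge F:=\dist(\xi,\mu_0K)$. If $\mu>\mu_0$, then $z/\mu$ is a certificate. The minimality of $u$ then gives $\ip zu\ge\mu\kappa$, whence $\|\xi-z\|\ge a-|\ip\xi u|/\sqrt\kappa$. In either case
\[
\|\xi-z\|\ge a-|F-a|-|\ip\xi u|/\sqrt\kappa .
\]
Since $\E F^2=a^2$ and $\operatorname{Var}F\le1$, we have $\E(F-a)^2\le2$. Therefore (F3) gives $\sqrt{\delta(\beta)}\ge a-3$. Finally, Lemma \ref{vol} shows that $\tau=4\mu_0$ satisfies $m(\tau)+\tau^2\kappa\le24a^2$. \qed

\subsection{Proofs of Theorems \ref{near} and \ref{law}}

\begin{proof}[Proof of Theorem \ref{near}]
Let $\beta_\lambda$ be a noiseless solution. Comparing its objective value with that of $\beta^*$ gives $\|\beta_\lambda\|_1\le\|\beta^*\|_1$, so $L(\beta_\lambda)\le L$. By \eqref{ul}, $u_\lambda$ is a certificate for $\beta_\lambda$, with $\|u_\lambda\|^2=B(\lambda)/\lambda^2$.

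Let $T_0$ be the union of sets attaining $m(\tau)$ and $\I$. Then $\sigma^2\le\sigma^2Q\le\Gamma$ and $\dist(\theta_\lambda,\V_{T_0})\le\sqrt{B(\lambda)}+\sqrt\Gamma$. Since $Y-\theta_\lambda=\lambda u_\lambda+\xi$, the result follows from Proposition \ref{repair}, Lemma \ref{dual} and (F1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{law}(ii)]
Theorem \ref{near} with $\tau=\lambda/(C_0\sigma\sqrt L)$ gives
\begin{equation}\label{mform}
R(\hat\theta_\lambda,\theta^*)\le C\big\{B(\lambda)+L\sigma^2m(\tau)+L\,\I\big\}.
\end{equation}
Lemma \ref{vol} gives $\sigma^2m(\tau)\le8N(\sigma\tau/4)$, which proves the stated bound. The remaining assertions follow from \eqref{bias} and part (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{law}(i)]
The argument covers the grid estimator as well. Write $R$ for the risk and $\mathrm{df}:=\E\dim\V_{\hat S}$. Since $\hat\theta_\lambda-\theta^*=\xi-(Y-\hat\theta_\lambda)$ and $Y-\hat\theta_\lambda\in\lambda K$, we have $N(\lambda)\le R$.

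Choose $S'\subseteq\hat S$ with $\V_{S'}=\V_{\hat S}$ and $|S'|\le\dim\V_{\hat S}$. On the grid $S'=\hat S$ works, because $\dim\V_S=\max(|S|,1)$. As $\hat\theta_\lambda\in\V_{S'}$, we get $\I\le R+\sigma^2(\mathrm{df}+1)$. Proximal maps are firmly nonexpansive, so $\|\hat\theta_\lambda-\theta_\lambda\|^2\le\ip\xi{\hat\theta_\lambda-\theta_\lambda}$. With (F2) this gives $B(\lambda)\le2R+2\sigma^2\mathrm{df}$.

It remains to bound $\mathrm{df}$; for a related use of Stein's formula see \cite{BZ}. Let $\bar P_S$ project onto $\V_S+\R\theta^*$, which has dimension at most $|S|+2$. Then
\[
\E\sum_S\exp\Big(\frac{\|\bar P_S\xi\|^2}{4\sigma^2}-|S|\log(4p)\Big)\le\sum_{j\ge0}p^j\,2^{(j+2)/2}(4p)^{-j}\le e^2 .
\]
By Jensen's inequality, $\E\|\bar P_{S'}\xi\|^2\le4\sigma^2(2+\mathrm{df}\log(4p))$. Hence
\[
\sigma^2\mathrm{df}=\E\ip{\bar P_{S'}\xi}{\hat\theta_\lambda-\theta^*}\le2\sigma\sqrt{R\,(2+\mathrm{df}\log(4p))}.
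\]
So either $\mathrm{df}\le1$ or $\sigma^2\mathrm{df}\le4R(2+\log(4p))$.
\end{proof}

\subsection{Proofs of Lemma \ref{tfp} and Corollary \ref{tf}}

\begin{proof}[Proof of Lemma \ref{tfp}]
Multiplying the $(i,j)$ entry of a first-difference matrix by $(-1)^{i+j+1}$ gives a nonnegative bidiagonal matrix. By (F4), $((-1)^{i+j}(DD^T)_{ij})$ is therefore totally positive. By (F4) again, so is $(DD^T)^{-1}=X^TX$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tf}]
Here $p=n-r$. The vectors in the column space are $u=D^T\eta$, with $X^Tu=\eta$. Up to sign, the entries of $D^T\eta$ are the $r^{th}$ differences of $\eta$ extended by zero.

Let $F$ be smooth and vanish outside $(0,p+1)$, and put $\eta_j=F(j)$. The $r^{th}$ difference at $i$ equals $\int F^{(r)}(i+y)b(y)\,dy$, where $b$ is the density of a sum of $r$ independent uniform variables on $[0,1]$. The integer translates of $b$ sum to one, so Jensen's inequality gives
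\begin{equation}\label{smooth}
\|D^T\eta\|^2\le\int|F^{(r)}|^2 .
\end{equation}
Fix a smooth $\psi:[0,1]\to[0,1]$ with $\psi(0)=0$, $\psi(1)=1$ and all derivatives vanishing at both ends. Taking $F(x)=\epsilon_i+(\epsilon_{i+1}-\epsilon_i)\psi((x-j_i)/n_i)$ on $[j_i,j_{i+1}]$, as in \cite{GLCS}, proves (ii).

Next we claim that
\begin{equation}\label{mtau}
1+m(\tau)\asymp_r1+n\min\{1,\tau^{-2/(2r-1)}\}.
\end{equation}
By duality, $\dist(X_j,\V_T)=\max\{\eta_j:\eta_T=0,\ \|D^T\eta\|\le1\}$.

For the upper bound, let $T$ alternately omit $\ell$ and include $r$ consecutive indices, so that $|T|\le rp/\ell$. Summing $r$ times from the preceding block of zeros writes $\eta_j$ as a combination of at most $\ell$ entries of $D^T\eta$, with coefficients bounded by $\ell^{r-1}$. So all distances are at most $\ell^{r-1/2}$. We also have $m(\tau)\le p$.

For the lower bound, any $T$ with $|T|<p$ omits a run of $\ell\ge(p-|T|)/(|T|+1)$ consecutive indices. A bump on this run and \eqref{smooth} show that its middle column is at distance at least $c_r\ell^{r-1/2}$ from $\V_T$. This proves \eqref{mtau}.

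The same upper bound gives $M\le n^{r-1/2}$. Also $s_0=1/\|D\|\ge2^{-r}$, so $L\le C_r\log(en)$ for all $\sigma$. Since $\kappa\le4^rn$, \eqref{mtau} gives $\Delta(D\theta^*)\asymp_r\Upsilon$. The assertions about $\hat\theta_V$ now follow from Theorem \ref{con}, with the additive constant absorbed by the term $r\sigma^2$ from $\ker D$.

For $\hat\theta_\lambda$, combine \eqref{mform} with $B(\lambda)\le\lambda^2\kappa$ and $\I\le\sigma^2(k+1)$, and optimize over $\tau$. This proves (i). Finally, \eqref{mtau} and Lemma \ref{vol} give
\[
m\big(\lambda/(C_0\sigma\sqrt L)\big)\le C_rL\{1+m(4\lambda/\sigma)\}\le C_rL\{1+N(\lambda)/\sigma^2\}.
\]
So (iii) follows from \eqref{mform} and Theorem \ref{law}(i).
\end{proof}

\subsection{Proof of Theorem \ref{grid}}

The lower bound was proved above. In this subsection, constants may depend on $d$ and $r$, distances on the grid are in the sup norm, and $\partial^\alpha$ denotes a mixed forward difference.

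\textbf{Step I: frequency bands.} Let $J_*=\lceil\log_2\ell\rceil$ and $a_j=2^{j(r-d/2)}$. For $0\le j\le J_*$, let $E_j$ be spanned by the Fourier modes with frequency $w\in(-\pi,\pi]^d$ and $|w|_\infty\le\pi2^{-j}$. Then $\dim E_j\asymp n2^{-jd}$, and the symbol of $H$ is of order $|w|^r$.

If $z\in\mu K$, then $\|P_{E_j}z\|\le C2^{-jr}\mu\sqrt n$. This is at most $\frac12\sigma\sqrt{\dim E_j}$ when $\mu\le c\sigma a_j$. Hence
\begin{equation}\label{nlow}
N(\mu)\ge\tfrac14\sigma^2\dim E_j\qquad\text{if }\mu\le c\sigma a_j .
\end{equation}
For $j<J_*$, put $Z_j:=H^{+}(P_{E_j}-P_{E_{j+1}})\xi$, where $H^+$ is the pseudoinverse. Each entry of $\partial^\alpha Z_j$ has variance at most $C\sigma^2a_j^22^{-2j|\alpha|}$. So, with $\omega=C\sigma\sqrt{\log n}$ and probability at least $7/8$,
\begin{equation}\label{zj}
\|\partial^\alpha Z_j\|_\infty\le\omega a_j2^{-j|\alpha|}\qquad\text{for all }j<J_*,\ |\alpha|\le r .
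\end{equation}

\textbf{Step II: cutoffs.} Let $S$ attain $\I$. For $h=2^j$ with $j<J_*$, let $A_h$ be the $r^{th}$ power of the operator that averages over translates by $\{0,\dots,h-1\}^d$. Then $\|\partial^\alpha A_hv\|_\infty\le(2/h)^{|\alpha|}\|v\|_\infty$ for $|\alpha|\le r$.

Let $\chi_j$ be $A_h$ applied to the indicator of the $rh$-neighborhood of $S$. It takes values in $[0,1]$, equals one on $S$, and vanishes at distance more than $2rh$ from $S$. The operator $H$ is a signed sum of shifted differences of order $r$. The discrete Leibniz rule therefore gives a set $U$ with $|U|\le C|S|h^d$ such that, for all $v$,
\begin{equation}\label{leib}
\|H(\chi_jv)\|\le C\sum_{|\alpha|\le r}h^{|\alpha|-r}\|\partial^\alpha v\|_{\ell^2(U)} .
\end{equation}
On the event \eqref{zj}, this gives $\|H(\chi_jZ_j)\|\le C\omega\sqrt{|S|}$.

Write $u_\lambda=H\eta$ with $\|\eta\|_\infty\le1$, and split $\eta=\eta'+\eta''$ with $\eta''=(I-A_h)^r\eta$. Then $\eta'$ is $A_h$ applied to a vector bounded by $2^r$, so $\|\partial^\alpha\eta'\|_\infty\le Ch^{-|\alpha|}$. The symbol of $I-A_h$ is bounded by $C\min(1,h|w|)$, so Parseval's identity gives $\|\partial^\alpha\eta''\|\le Ch^{r-|\alpha|}\|u_\lambda\|$. Applying \eqref{leib} to both parts yields
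\[
\|H((1-\chi_j)\eta)\|\le C\big(\sqrt{|S|}/a_j+\|u_\lambda\|\big).
\]

\textbf{Step III: the dual point.} Let $J$ be the largest integer in $[0,J_*]$ with $\omega\sum_{j<J}a_j\le\lambda$. Define
\[
\varphi:=\omega\sum_{j<J}a_j(1-\chi_j),\qquad
\zeta:=(\lambda-\varphi)\eta+\sum_{j<J}(1-\chi_j)Z_j,\qquad z:=H\zeta .
\]
We have $0\le\varphi\le\lambda$. On the event \eqref{zj}, $|\zeta|\le(\lambda-\varphi)+\varphi$, so $z\in\lambda K$. Moreover,
\[
g:=\lambda u_\lambda+\xi-z=P_{E_J}\xi+\sum_{j<J}\big\{H(\chi_jZ_j)+\omega a_jH((1-\chi_j)\eta)\big\}.
\]
Step II gives $\|g\|\le\|P_{E_J}\xi\|+C\omega J\sqrt{|S|}+C\sqrt{B(\lambda)}$.

Since $\lambda\eta-\zeta$ vanishes on $S$, the vector $\lambda u_\lambda-z=g-\xi$ is orthogonal to $\V_S$. The gap in Lemma \ref{dual} at $\theta=\theta_\lambda$ is therefore $\ip{g-\xi}{v}$, where $v=(I-P_S)\theta_\lambda$ has norm at most $\sqrt{B(\lambda)}+\sqrt{\I}$.

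With probability at least $1/2$, \eqref{zj} holds together with $\|P_{E_J}\xi\|^2\le8\sigma^2\dim E_J$ and $|\ip\xi v|\le2\sigma\|v\|$. Lemma \ref{dual} and (F1) now give
\begin{equation}\label{gridm}
R(\hat\theta_\lambda,\theta^*)\le C\{B(\lambda)+\sigma^2\dim E_J+\I\log^3n\}.
\end{equation}
If $J=J_*$, then $\dim E_J=1$. Otherwise $\lambda<\omega J_*a_j$ for some $j\le J$, and \eqref{nlow} gives $\sigma^2\dim E_J\le4N(\lambda/(C\log^{3/2}n))$. This proves the upper bound.

\textbf{Step IV: sparse signals.} Here $\I\le\sigma^2(k+1)$, and constants may depend on $b$. By \eqref{bias}, $B(\lambda)\le\lambda^2\|H\eta^*\|^2$ for any $\eta^*$ that is bounded by one and equals $\sgn(H\theta^*)$ on the support of $H\theta^*$.

If $r\le d/2$, or if $n/k$ is bounded by a constant, take $\eta^*=\sgn(H\theta^*)$ and $\lambda=\omega J_*$. Then $\|H\eta^*\|^2\le Ck$ and $\dim E_J\le Ck$.

Otherwise choose $2^j\asymp(n/k)^{1/d}$ with $2r2^j<b(n/k)^{1/d}$. Let $\eta^*$ be the difference of the scale-$2^j$ cutoffs of the positive and negative supports, so that $\|H\eta^*\|^2\le Ck/a_j^2$. Take $\lambda=\omega J_*a_j$. Then $J\ge j$ and $\dim E_J\le Ck$. In both cases \eqref{gridm} gives the claim. \qed

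\section{Proofs of Key Technical Results}\label{key}

\subsection{Cells and pivots}

Let $Z_1,\dots,Z_p$ have a totally positive Gram matrix $G$. For nonzero vectors write $\varrho_{ab}=G_{ab}/(\|Z_a\|\|Z_b\|)$. The minor with rows $a,b$ and columns $b,c$ gives
\begin{equation}\label{tp2}
0\le\varrho_{ac}\le\varrho_{ab}\varrho_{bc}\qquad(a\le b\le c).
\end{equation}
Call an increasing sequence of indices \emph{separated} if consecutive correlations are at most $1/4$.

A set $J$ of indices of nonzero vectors is divided into \emph{cells} from left to right. The first index of a cell is its \emph{leader}. A new cell starts at the first index of $J$ whose correlation with the current leader is at most $1/4$. The leaders thus form a separated sequence.

\begin{lemma}\label{cells}
\begin{enumerate}
\item[(a)] The correlation matrix of a separated sequence has operator norm at most $5/3$. The correlations of any nonzero $Z_j$ with the members of the sequence sum to at most $8/3$.
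\item[(b)] For each cell $J'$, $\E\max_{j\in J'}\ip{Z_j}\xi^2/\|Z_j\|^2\le10\sigma^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{tp2}, each step along a separated sequence multiplies the correlation by at most $1/4$. Summing geometric series in both directions proves (a).

For (b), take $\sigma=1$, let $l$ be the leader, and put $t_j=-\log\varrho_{lj}\in[0,\log4)$. By \eqref{tp2}, $t_j$ is nondecreasing, and $\varrho_{ab}\ge e^{-(t_b-t_a)}$ for $a<b$ in the cell. So the process $\ip{Z_j}\xi/\|Z_j\|$ has increments of variance at most $2(t_b-t_a)$. The Sudakov--Fernique comparison with Brownian motion bounds its expected maximum by $2\sqrt{(\log4)/\pi}<2$. The maximum has nonnegative mean and variance at most one, so its second moment is at most five. The same holds for the negated process.
\end{proof}

A \emph{pivot} at an index $t$ with $Z_t\ne0$ projects every vector onto $Z_t^\perp$ and then changes the sign of those with index less than $t$. The first assertion of the next lemma is a classical property of Schur complements.

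\begin{lemma}\label{pivot}
A pivot preserves total positivity of the Gram matrix. Moreover, let $X$ be a totally positive design, $T_0$ an index set, and $s\in\{\pm1\}^p$ a sequence with $q$ sign changes. Then there is a set $T$ of at most $2|T_0|+q$ successive pivots, with $\V_T\supseteq\V_{T_0}$, after which the Gram matrix is that of the vectors $s_j(I-P_T)X_j$.
\end{lemma}

\begin{proof}
Consider a minor of the projected Gram matrix with row set $A$ and column set $A'$. It vanishes if either set contains $t$. Otherwise it equals $\det G[A\cup\{t\},A'\cup\{t\}]/G_{tt}$, multiplied by $-1$ for each element of $A$ and each element of $A'$ that is less than $t$. The sign changes in the pivot cancel these factors.

For the second assertion, first pivot in turn at each $t\in T_0$ whose current vector is nonzero. This gives the vectors $s'_j(I-P_{T_0})X_j$, where $s'$ has at most $|T_0|$ sign changes. Up to a global sign, it remains to perform at most $|T_0|+q$ operations of the form ``change the sign of all vectors with index at most $i$''.

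To perform one, pivot at the first $t>i$ whose current vector is nonzero. The vectors with indices in $(i,t]$ are then zero, so their signs do not matter. If there is no such $t$, the operation leaves the Gram matrix unchanged.
\end{proof}

For a set $A$ of indices of nonzero columns of $X$, let $\sep(A)$ be the largest length of a separated sequence in $A$, computed from the original columns.

\begin{lemma}\label{count}
Let $Z_1,\dots,Z_p$ result from a totally positive design by successive pivots at a set $T$. Let $0<\varepsilon\le1$ and $J\subseteq\{j\in A:\|Z_j\|\ge\varepsilon\|X_j\|\}$. Then the number of cells of $J$, computed from the $Z_j$, is at most
\[
(|T|+1)\big(1+3\log(1/\varepsilon)\big)+2\sep(A).
\]
\end{lemma}

\begin{proof}
Consider a single pivot at $t$. It multiplies the norm of the $j^{th}$ vector by $e_j=(1-\varrho_{tj}^2)^{1/2}$. Let $t<a<b$ index vectors that remain nonzero. By \eqref{tp2}, $\varrho_{tb}\le\varrho_{ta}\varrho_{ab}$. Hence $e_a\le e_b$, and the new correlation is
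\[
\frac{\varrho_{ab}-\varrho_{ta}\varrho_{tb}}{e_ae_b}\ge\varrho_{ab}\,\frac{e_a}{e_b}.
\]
Symmetrically, if $a<b<t$, then $e_b\le e_a$ and the new correlation is at least $\varrho_{ab}e_b/e_a$.

Now fix one of the at most $|T|+1$ intervals into which $T$ divides the indices. For $j\in J$ in this interval, let $e_j^-$ and $e_j^+$ be the products of the factors $e_j$ over the pivots to its left and to its right. Both lie in $[\varepsilon,1]$. The sequence $\phi_j=\log(e_j^-/e_j^+)$ is nondecreasing, with range at most $2\log(1/\varepsilon)$. Multiplying the single-pivot inequalities gives
\begin{equation}\label{tele}
\varrho^Z_{ab}\ge\varrho^X_{ab}\,e^{-(\phi_b-\phi_a)}\qquad(a<b),
\end{equation}
where $\varrho^X$ and $\varrho^Z$ are the original and final correlations.

Consider the pairs $a<b$ of consecutive leaders. At most $|T|$ of them straddle a pivot. In each interval, at most $3\log(1/\varepsilon)$ have $\phi_b-\phi_a>\log2$. By \eqref{tele}, each remaining pair has $\varrho^X_{ab}\le1/2$. List the left endpoints of the remaining pairs as $a_1<a_2<\cdots$. By \eqref{tp2}, $a_1,a_3,a_5,\dots$ is separated for $X$, so there are at most $2\sep(A)$ such pairs.
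\end{proof}

\subsection{Oscillation of a certificate}

\begin{lemma}\label{osc}
Suppose that all columns of a totally positive design are within $\tau>0$ of a subspace $E$ of dimension at most $m$. Let $u\in\R^n$, $\eta=X^Tu$ and $A=\{j:|\eta_j|>1/2\}$.
\begin{enumerate}
\item[(a)] Any increasing sequence in $A$ along which $\eta$ alternates in sign has length at most $\max\{2m,16\tau^2\|u\|^2\}$.
\item[(b)] We have $\sep(A)\le3m+27\tau^2\|u\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let the sequence be $a_1<\dots<a_q$, with Gram matrix $G$. We first show that $G$ is invertible. If not, take the shortest initial segment whose columns are dependent. Its Gram matrix has a one-dimensional kernel, spanned by $v$ say, and its adjugate is a positive multiple of $vv^T$. Total positivity gives $(-1)^{i+j}v_iv_j\ge0$. Then $0=\ip u{\sum_iv_iX_{a_i}}=\pm\sum_i|v_i||\eta_{a_i}|$, a contradiction.

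The signs of $G^{-1}$ alternate by (F4), and so do those of $\eta_{a_i}$. Projecting $u$ onto the span of these columns gives
\[
\|u\|^2\ge\sum_{i,j}\eta_{a_i}(G^{-1})_{ij}\eta_{a_j}\ge\tfrac14\tr G^{-1}.
\]
Assume that $q>2m$. By the Eckart--Young theorem, the $q-m$ smallest eigenvalues of $G$ sum to at most $\sum_i\dist^2(X_{a_i},E)\le q\tau^2$. The Cauchy--Schwarz inequality then gives $\tr G^{-1}\ge(q-m)^2/(q\tau^2)\ge q/(4\tau^2)$.

(b) Let $x_1,x_2,\dots$ be the normalized columns of a separated sequence in $A$. By Lemma \ref{cells}(a), $\sum_i\|P_Ex_i\|^2\le5m/3$ and $\sum_i\ip u{x_i}^2\le5\|u\|^2/3$. A column of norm greater than $2\tau$ has $\|P_Ex_i\|^2\ge3/4$. Any other column of the sequence has $\ip u{x_i}^2\ge1/(16\tau^2)$. Adding the two resulting counts proves (b).
\end{proof}

\subsection{Proof of Proposition \ref{repair}}

Put $\omega=\sigma\sqrt{2\log(16p)}$. The assumption on $\lambda$ implies $\lambda\ge48\omega\tau$.

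\textbf{Step I: aligning the signs.} Let $\eta=X^Tu$ and $A=\{j:|\eta_j|>1/2\}$. Choose $s\in\{\pm1\}^p$ that agrees with $\sgn\eta$ on $A$ and has as few sign changes as possible. By Lemmas \ref{pivot} and \ref{osc}(a), there is a set $T$ with $\V_T\supseteq\V_{T_0}$ and $|T|\le C(|T_0|+\tau^2\|u\|^2)$ such that the vectors
\[
Z_j:=s_j(I-P_T)X_j
\]
have a totally positive Gram matrix. Their norms $d_j$ are at most $\tau$.

\textbf{Step II: discarding short columns.} We choose $\varepsilon\in(0,1]$ and $\nu\ge0$ in one of two ways:
\[
\varepsilon=\min\Big\{1,\frac{\sigma^2}{\omega M\|\beta\|_1}\Big\},\quad\nu=\omega\min(\varepsilon M,\tau);
\qquad\text{or}\qquad\varepsilon=\frac{s_0}M,\quad\nu=0 .
\]
We use the option with the larger $\varepsilon$. Then $\log(1/\varepsilon)\le CL(\beta)$, $\nu\le\omega\tau$ and $\nu\|\beta\|_1\le\sigma^2$.

Let $J=\{j\in A:d_j\ge\varepsilon M\}$. We have $\omega d_j\le\nu$ for $j\in A\setminus J$. In the second option this holds because $d_j<s_0$ forces $j\in T$, and so $d_j=0$. By Lemmas \ref{count} and \ref{osc}(b), the set $J$ has at most $CQ$ cells $J_l$. Nothing so far depends on $\xi$.

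\textbf{Step III: the correction.} Let $y_l$ be the normalized leader of $J_l$, and define
\[
W_l:=\max_{j\in J_l}\frac{|\ip{Z_j}\xi|}{d_j},\qquad v:=4\sum_lW_ly_l,\qquad
z:=(\lambda-\nu)u+(I-P_T)\xi-v .
\]
By Lemma \ref{cells}, $\E(\|P_T\xi\|^2+\|v\|^2)\le C\sigma^2Q$. Each of the following three statements fails with probability at most $1/8$:
\begin{equation}\label{event}
\begin{gathered}
|\ip{Z_j}\xi|\le\omega d_j\ \text{ for all }j,\qquad
\|P_T\xi\|^2+\|v\|^2\le C\sigma^2Q,\\
|\ip{(I-P_T)\theta}\xi|\le2\sigma\|(I-P_T)\theta\| .
\end{gathered}
\end{equation}
We work on the event where all three hold.

\textbf{Step IV: feasibility.} Put $w_j=\ip{Z_j}{\xi-v}$. Since $v\perp\V_T$,
\[
\ip{X_j}z=(\lambda-\nu)\eta_j+s_jw_j .
\]
By \eqref{event} and Lemma \ref{cells}(a), $0\le\ip{Z_j}v\le\frac{32}3\omega d_j$. Hence $|w_j|\le12\omega\tau\le\lambda/4$ for all $j$. For $j\notin A$ this already gives $|\ip{X_j}z|\le3\lambda/4$.

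If $j\in J_l$, its correlation with $y_l$ exceeds $1/4$, and its correlations with the other leaders are nonnegative. So $\ip{Z_j}v\ge W_ld_j$ and $w_j\le0$. If $j\in A\setminus J$, then $w_j\le\omega d_j\le\nu$. Thus, for every $j\in A$,
\[
-\lambda/4\le s_j\ip{X_j}z=(\lambda-\nu)|\eta_j|+w_j\le\lambda .
\]
This proves that $z\in\lambda K$.

\textbf{Step V: the two bounds.} We have $\lambda u+\xi-z=\nu u+P_T\xi+v$ and $\nu^2\|u\|^2\le\omega^2\tau^2\|u\|^2\le C\sigma^2Q$. Together with \eqref{event}, this gives the first bound. Since $\ip u\theta=\|\beta\|_1$ and $v\perp\V_T$,
\[
\lambda\|\beta\|_1-\ip z\theta=\nu\|\beta\|_1-\ip{(I-P_T)\theta}{\xi-v}\le\sigma^2+(2\sigma+\|v\|)\dist(\theta,\V_{T_0}),
\]
which gives the second. \qed

\subsection{Proof of Lemma \ref{vol}}

Put $\tau=4\lambda/\sigma$ and $G_T=X_T^TX_T$. Choose $T$ to maximize $\tau^{-2|T|}\det G_T$, with the empty determinant equal to one, and let $m=|T|$. Adding a column $X_j$ multiplies the determinant by $\dist^2(X_j,\V_T)$. So all columns are within $\tau$ of $\V_T$, and $m(\tau)\le m$. We may assume that $m\ge1$.

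Removing $j\in T$ multiplies the determinant by $(G_T^{-1})_{jj}$, which is therefore at most $\tau^{-2}$. Thus $\tr G_T^{-1}\le m/\tau^2$, and at least $m/2$ eigenvalues of $G_T$ are at least $\tau^2/2$. Let $E$ be spanned by the corresponding left singular vectors of $X_T$. For $z\in\lambda K$,
\[
\|P_Ez\|^2\le2\tau^{-2}\|X_T^Tz\|^2\le2m\lambda^2/\tau^2=m\sigma^2/8 .
\]
Hence $\dist(\xi,\lambda K)\ge\|P_E\xi\|-\sigma\sqrt{m/8}$. Minkowski's inequality gives
\[
\sqrt{N(\lambda)}\ge\sigma\sqrt{m/2}-\sigma\sqrt{m/8}=\sigma\sqrt{m/8},
\]
which proves the lemma. \qed

\end{document}
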